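\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\GR}{\mathsf{G}^{\diamond}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\expo}{\mathsf{e}}
\newcommand{\Arm}{\mathrm{A}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\am}{am}

\title{A short proof of the local formula for the massive Green function
on isoradial graphs}
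\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Boutillier, de Tili\`ere and Raschel for the
Green function of the $Z$-invariant massive Laplacian on an isoradial graph. It rests
on a monotonicity property of rhombic tilings along straight lines, which holds because
the diagonals of a rhombus are orthogonal. This one property both locates the poles of
the discrete massive exponential function and bounds it by $1$ on the contour of
integration. Train-tracks, minimal paths, residue computations and saddle-point
analysis are not needed. As a by-product, we bound the Green function by an explicit
decaying exponential that does not depend on the graph, and we remove the assumption
that the rhombus angles are bounded away from $0$ and $\pi$.
\end{abstract}

\section{Introduction}

Let $\Gs$ be an infinite \emph{isoradial graph}, that is, a planar graph drawn so that
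the vertices of each face lie on a unit circle. Given an elliptic modulus $k\in(0,1)$,
Boutillier, de Tili\`ere and Raschel~\cite{BdTR} define the \emph{$Z$-invariant massive
Laplacian} of a function $f$ on the vertex set $\Vs$ by
\begin{equation}\label{eq:lap}
 (\Delta^m f)(y)=\sum_{y'\sim y}
 \bigl[\Arm(\theta_{yy'})f(y)-\jsc(\theta_{yy'})f(y')\bigr].
\end{equation}
Here $\theta_{yy'}$ is a rescaled angle attached to the edge $yy'$, $\jsc$ is a Jacobi
elliptic function, and $\Arm$ is an elliptic integral; see Section~\ref{sec:gen}. Their
main theorem computes the inverse of $\Delta^m$, the \emph{massive Green function}
$G^m$. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[{\cite[Theorems 1 and 12]{BdTR}}]\label{thm:main}
For all vertices $x,y$ of $\Gs$,
\begin{equation}\label{eq:main}
 G^m(x,y)=\frac{k'}{4i\pi}\int_{\Cs_{x,y}}\expo_{(x,y)}(u)\ud u .
\end{equation}
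Here $\expo_{(x,y)}$ is the discrete massive exponential function, and $\Cs_{x,y}$ is
the upward vertical loop of the torus $\TT=\CC/(4K\ZZ+4iK'\ZZ)$ with abscissa
$\frac{2K}{\pi}\arg(y-x)$. For $x=y$, any abscissa may be used.
\end{thm}

The hypotheses are those of~\cite{BdTR}; in particular, $\Gs$ need not be periodic or
quasicrystalline. The proof takes for granted only textbook identities for elliptic
functions. It has two ingredients.

\begin{itemize}
\item \emph{Two periods.} Each edge carries an elliptic function $F$, its contribution
to the Laplacian of the exponential. The horizontal period of $F$ is zero, which shows
that the masses are positive. Its vertical period is proportional to the angle of the
rhombus. These angles add up to $2\pi$ around a vertex, and this produces the Dirac mass.
\item \emph{Monotonicity along lines.} Suppose that the increment of a function along
each side of a rhombus is an odd, non-decreasing function of the component of that side
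in a fixed direction. Then its piecewise affine extension is non-decreasing in that
direction (Lemma~\ref{lem:mono}). Applied to the order of vanishing of the exponential,
this tells us where the contour can be moved. Applied to its modulus, it gives
$|\expo_{(x,y)}|\le1$ on $\Cs_{x,y}$.
\end{itemize}

A few more lines give the following complement, which is new as far as we know.
Throughout, $|x-y|$ is the Euclidean distance.

\begin{thm}\label{thm:decay}
For all vertices $x,y$ of $\Gs$,
\begin{equation}\label{eq:decay}
 |G^m(x,y)|\le\frac{k'K'}{\pi}\,e^{-k^2|x-y|/4}.
\end{equation}
Moreover, \eqref{eq:main} and \eqref{eq:decay} hold for every locally finite rhombic
tiling of the plane, with no bound on its angles, if $G^m$ is defined as the limit of
the Dirichlet Green functions of finite sets increasing to $\Vs$.
\end{thm}

\paragraph{Context.}
The plan of the proof is due to Kenyon~\cite{Ken}, who treated the massless case $k=0$:
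integrate a family of harmonic functions over a contour, compute the Laplacian of the
result, and control its size at infinity. We keep this plan. We also keep the exponential
function of~\cite{BdTR} and the telescoping proof of its harmonicity given there, which
we repeat. What changes is everything else that \cite{BdTR} needs to carry out the plan:
\begin{enumerate}
\item[(i)] positivity of the masses, obtained there from a concavity computation;
\item[(ii)] a contour common to a vertex and its neighbors, obtained from minimal paths
and a lemma of~\cite{BdT} confining their steps to a half-plane;
\item[(iii)] the Laplacian on the diagonal, obtained by multiplying the integrand by a
multivalued function $H$ and computing residues;
\item[(iv)] decay at infinity, obtained by finding a saddle point, through a Landen
transformation and a count of zeros, and following paths of steepest descent.
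\end{enumerate}
The two periods replace (i) and (iii), and the monotonicity lemma replaces (ii) and (iv).
The saddle-point analysis of~\cite{BdTR} also gives sharp asymptotics for quasicrystalline
graphs. That is a separate theorem, which we neither use nor reprove.

Kenyon's plan has since been carried out for elliptic dimer models on minimal
graphs~\cite{BCdT}, again by means of train-tracks. Closest to our estimate are the
following works. For $k=0$, Kenyon~\cite{Ken} and Chelkak and
Smirnov~\cite[Appendix~A.1]{CS} control the exponential along a ray by constructing a
path from $x$ to $y$ whose steps, alone or in pairs, advance towards $y$.
Lemma~\ref{lem:mono} can be seen as a version of this idea in which no path has to be
constructed. Chelkak, Izyurov and Mahfouf~\cite[Section~5]{CIM} estimate massive
exponentials on vertical lines inside a strip free of poles. This is an alternative to
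steepest descent, but the poles must be located first.

Three smaller ideas also come from earlier work. The integer-valued function $N$ used
below is a coordinate of de~Bruijn's lift of the tiling~\cite{dB}, and appears in the
study of discrete exponentials in~\cite{Mer}. The positivity of the exponential on
$\RR+2iK'$ is used in~\cite{BdTR,BR,Rey}. Finally, for $k=0$, the Dirac mass already
arises as a sum of angles in~\cite{Ken}.

\paragraph{Outline of the paper.}
\begin{itemize}
\item \textbf{Section~\ref{sec:gen}: Generalities.} Notation, the monotonicity lemma, and
the facts needed on elliptic functions.
\item \textbf{Section~\ref{sec:lap}: Massive Laplacian and exponential function.} The two
periods; poles and modulus of the exponential.
\item \textbf{Section~\ref{sec:green}: Massive Green function.} Proof of
Theorem~\ref{thm:main}, then of Theorem~\ref{thm:decay}.
\item \textbf{Appendix~\ref{app}.} Textbook sources of the elliptic identities.
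\end{itemize}

\section{Generalities}\label{sec:gen}

\subsection{Isoradial graphs}

Every face of $\Gs$ is assumed to contain its circumcenter in its interior. Joining each
circumcenter to the vertices of its face gives the \emph{diamond graph} $\GR$. Its faces
are rhombi with unit sides, and each edge $yy'$ of $\Gs$ is a diagonal of one of them.
We write
\begin{equation}\label{eq:rhombus}
 y'-y=e^{i\ov\alpha}+e^{i\ov\beta},\qquad
 \ov\theta_{yy'}=\tfrac12(\ov\beta-\ov\alpha)\in(0,\tfrac\pi2),
\end{equation}
where $e^{i\ov\alpha}$ and $e^{i\ov\beta}$ are the sides of this rhombus issued from $y$.
The half-angles $\ov\theta_{yy'}$ at a vertex $y$ add up to $\pi$. As in~\cite{BdTR},
they are assumed to lie in $(\varepsilon,\frac\pi2-\varepsilon)$ for some
$\varepsilon>0$. Hence degrees are bounded, and a bounded set meets finitely many rhombi.
The union of the rhombi, being open and closed, is the whole plane.

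The next lemma contains all the geometry that we need. A dot denotes the scalar product
of $\RR^2\simeq\CC$.

\begin{lem}\label{lem:mono}
Let $w$ be a unit vector and let $\psi:[-1,1]\to\RR$ be odd and non-decreasing. Let $L$ be
a function on the vertices of $\GR$ such that
\[
 L(q)-L(p)=\psi\bigl(w\cdot(q-p)\bigr)\qquad\text{for every edge $pq$ of $\GR$.}
\]
Then $L$ extends to a continuous function on the plane which is affine on each rhombus,
and this extension is non-decreasing along every line directed by $w$.
\end{lem}

\begin{proof}
Opposite sides of a rhombus carry the same increment, so $L$ has an affine extension to
each rhombus, and these extensions agree on common sides. Consider a rhombus with sides
$v_1,v_2$ and diagonals $d_\pm=v_1\pm v_2$. Since $\psi$ is odd,
\[
 \nabla L\cdot d_\pm=\psi(w\cdot v_1)-\psi(\mp w\cdot v_2),\qquad\text{while}\qquad
 w\cdot d_\pm=w\cdot v_1-(\mp w\cdot v_2).
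\]
Since $\psi$ is non-decreasing, the product of these two numbers is non-negative. The
diagonals being orthogonal,
\[
 \nabla L\cdot w=\sum_{\pm}\frac{(\nabla L\cdot d_\pm)(w\cdot d_\pm)}{|d_\pm|^2}\ge0 .
\]
Any segment is a finite union of segments each contained in a rhombus, and the lemma
follows.
\end{proof}

\subsection{Elliptic functions}

Fix $k\in(0,1)$ and let $k'=\sqrt{1-k^2}$. Let $K,E$ be the complete elliptic integrals
of the first and second kind of modulus $k$, and $K',E'$ those of modulus $k'$. Removing
the bar from an angle means rescaling it: $\alpha=\frac{2K}{\pi}\ov\alpha$, and so on.
The functions appearing in~\eqref{eq:lap} are $\jsc=\sn/\cn$ and
\[
 \Arm(u)=\frac1{k'}\Bigl(\int_0^u\dc^2(v)\ud v+\frac{E-K}{K}\,u\Bigr),
 \qquad \dc=\dn/\cn .
\]

We use the following classical facts; see Appendix~\ref{app}. On the real line, $\dn$ is
positive, and $\sn^2,\cn^2,\dn^2$ are even and $2K$-periodic. On $[0,K]$, the first of
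these squares increases and the other two decrease. The function $\jsc$ is positive on
$(0,K)$. Its zeros are the points of $2K\ZZ+2iK'\ZZ$, its poles are their translates by
$K$, and all are simple. It satisfies
\begin{equation}\label{eq:shift}
 \jsc(u+K)=\frac{-1}{k'\jsc u},\qquad
 \jsc(u+iK')=\frac{i}{\dn u},\qquad
 \jsc(u+2iK')=-\jsc u .
\end{equation}
For real $b\notin K'\ZZ$, there is a number $\sigma=\sigma(b)>0$ such that
\begin{equation}\label{eq:modulus}
 |\jsc(a+ib)|^2=\frac{\sn^2a+\sigma}{\cn^2a+\sigma\dn^2a}\qquad\text{for all }a\in\RR .
\end{equation}
The function $\Arm$ is meromorphic, has the same poles as $\jsc$, and satisfies
\begin{gather}
 \Arm(a-b)=\Arm(a)-\Arm(b)-k'\jsc(a)\jsc(b)\jsc(a-b),\label{eq:add}\\
 \Arm(u+2K)=\Arm(u),\qquad \Arm(u+2iK')=\Arm(u)+\frac{i\pi}{k'K}.\label{eq:per}
\end{gather}

For real $\varphi$, let $\Cs_\varphi$ be the segment from $\varphi$ to $\varphi+4iK'$,
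which is a loop on $\TT$. For any two distinct points $x,z$ of the plane, let
$\Cs_{x,z}=\Cs_\varphi$ with $\ov\varphi=\arg(z-x)$.

\section{Massive Laplacian and exponential function}\label{sec:lap}

\subsection{Definition of the exponential}

Following~\cite{BdTR}, for an edge $pq$ of $\GR$ with $q-p=e^{i\ov\alpha}$, set
\begin{equation}\label{eq:step}
 \expo_{(p,q)}(u)=i\sqrt{k'}\,\jsc\Bigl(\frac{u-\alpha}{2}\Bigr).
\end{equation}
For arbitrary vertices $p,q$ of $\GR$, let $\expo_{(p,q)}$ be the product of these factors
along a path from $p$ to $q$. By~\eqref{eq:shift}, opposite vectors give inverse factors.
The product around a rhombus is therefore $1$, and the choice of path does not matter.

Modulo $4K\ZZ+4iK'\ZZ$, the factor~\eqref{eq:step} has a simple zero at $\alpha$, a simple
pole at $\alpha+2K$, and no other zero or pole. If $x,y\in\Vs$, the number of factors in
$\expo_{(x,y)}$ is even. So $\expo_{(x,y)}$ is a meromorphic function on $\TT$, and its
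poles are real.

\subsection{The two periods of an edge}

Given real numbers $\alpha,\beta$ with $\theta=\frac{\beta-\alpha}2\in(0,K)$, define
\[
 \expo(u)=-k'\jsc\Bigl(\frac{u-\alpha}2\Bigr)\jsc\Bigl(\frac{u-\beta}2\Bigr),\qquad
 F(u)=\Arm(\theta)-\jsc(\theta)\,\expo(u).
\]
For an edge $yy'$ as in~\eqref{eq:rhombus}, we have $\expo=\expo_{(y,y')}$, and we write
$F=F_{yy'}$. The addition formula~\eqref{eq:add} says that
\begin{equation}\label{eq:F}
 F(u)=\Arm\Bigl(\frac{u-\alpha}2\Bigr)-\Arm\Bigl(\frac{u-\beta}2\Bigr).
\end{equation}

\begin{lem}\label{lem:periods}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For every $y\in\Vs$, we have $\sum_{y'\sim y}F_{yy'}=0$.
\item[\rm(b)] For every $\theta\in(0,K)$, we have $\Arm(\theta)>\jsc(\theta)$.
\item[\rm(c)] For every edge $yy'$, we have
$\displaystyle\frac{k'}{4i\pi}\int_{\Cs_{y,y'}}F_{yy'}(u)\ud u=\frac{\ov\theta_{yy'}}{\pi}$.
\end{enumerate}
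\end{lem}

\begin{proof}
(a) Consecutive rhombi around $y$ share a side, so by~\eqref{eq:F} the sum telescopes to
$\Arm(\frac{u-\alpha}2)-\Arm(\frac{u-\alpha-4K}2)$. This is zero by~\eqref{eq:per}.

(b) Average over the horizontal loop $2iK'+[0,4K]$. The two terms of~\eqref{eq:F} are
translates of one $4K$-periodic function, so $F$ has mean $0$. In other words, $\expo$ has
mean $\Arm(\theta)/\jsc(\theta)$. By~\eqref{eq:shift}, $\expo$ is positive on this loop and
$\expo(u+2K)=1/\expo(u)$. Its mean is thus also that of $\frac12(\expo+1/\expo)$, which
exceeds $1$ because $\expo$ is not constant.

(c) For $|s|<2K$, let $I(s)=\int_s^{s+4iK'}\Arm(\frac u2)\ud u$, along the vertical
segment. By~\eqref{eq:per},
\[
 I'(s)=\Arm\Bigl(\frac s2+2iK'\Bigr)-\Arm\Bigl(\frac s2\Bigr)=\frac{i\pi}{k'K}.
\]
The abscissa of $\Cs_{y,y'}$ is $\frac{\alpha+\beta}2$. So by~\eqref{eq:F} the integral of
$F_{yy'}$ is $I(\theta)-I(-\theta)=\frac{2i\pi\theta}{k'K}=\frac{4i\ov\theta}{k'}$.
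\end{proof}

\subsection{Poles and modulus of the exponential}

\begin{prop}\label{prop:exp}
Let $x\ne y$ be vertices of $\Gs$.
\begin{enumerate}
\item[\rm(a)] We have $|\expo_{(x,y)}|\le1$ on $\Cs_{x,y}$.
\item[\rm(b)] If $z\ne x$ is a point of a closed edge $[y,y']$ of $\Gs$, then
$\expo_{(x,y)}$ has no pole on $\Cs_{x,z}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $w=e^{i\ov\varphi}$ be the direction of $y-x$. By continuity, it suffices to
consider $u=\varphi+it$ with $t\in\RR\setminus2K'\ZZ$. For $a\in\RR$, set
\[
 \ell(a)=\log\bigl|\sqrt{k'}\jsc(a+it/2)\bigr| .
\]
By~\eqref{eq:modulus}, $\ell$ is finite, even, $2K$-periodic, and increasing on $[0,K]$.
By~\eqref{eq:shift}, $\ell(a+K)=-\ell(a)$. Hence $\ell(a)=-\psi(\cos\frac{\pi a}K)$ for an
odd increasing function $\psi$ on $[-1,1]$. The increment of
$L(p)=-\log|\expo_{(x,p)}(u)|$ along an edge of $\GR$ with vector $e^{i\ov\alpha}$ is
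\[
 -\ell\Bigl(\frac{\varphi-\alpha}2\Bigr)=\psi\bigl(\cos(\ov\varphi-\ov\alpha)\bigr)
 =\psi(w\cdot e^{i\ov\alpha}).
\]
Lemma~\ref{lem:mono} gives $L(y)\ge L(x)=0$.

(b) Now let $w=e^{i\ov\varphi}$ be the direction of $z-x$. Let $N(p)\in\ZZ$ be the order
of vanishing of $\expo_{(x,p)}$ at $u=\varphi$, counted negatively for a pole. As poles
are real, we must show that $N(y)\ge0$. The increment of $N$ along an edge of $\GR$ with
vector $v$ is $\pm1$ if $v=\pm w$, and $0$ otherwise. So Lemma~\ref{lem:mono} applies,
with $\psi(\pm1)=\pm1$ and $\psi=0$ elsewhere. It shows that the extension of $N$ is
non-negative on the segment $[x,z]$.

Write $z=y+s(v_1+v_2)$, where $s\in[0,1]$ and $v_1,v_2$ are the sides issued from $y$ of
the rhombus of $yy'$. If $s=0$ or $w\notin\{v_1,v_2\}$, then $N(y)\ge N(z)\ge0$.
Otherwise, say $w=v_1$, so that $v_2\neq\pm w$. For small $\eta>0$, the point $z-\eta w$
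lies both in the rhombus and on $[x,z]$. Hence
\[
 0\le N(z-\eta w)=N(y)+s-\eta<N(y)+1,
\]
and the integer $N(y)$ is non-negative.
\end{proof}

\section{Massive Green function}\label{sec:green}

\subsection{Definition}

By Lemma~\ref{lem:periods}(b) and the bound on the angles, there is $\lambda<1$ such that
$\jsc(\theta_{yy'})\le\lambda\Arm(\theta_{yy'})$ for all edges. So the masses
$m^2(y)=\sum_{y'\sim y}[\Arm(\theta_{yy'})-\jsc(\theta_{yy'})]$ are bounded below by a
positive constant. The operator $\Delta^m$ is bounded and symmetric on $L^2(\Vs)$, and
$\langle f,\Delta^mf\rangle\ge\sum_y m^2(y)|f(y)|^2$. It is therefore invertible, and $G^m$
is the symmetric matrix of its inverse.

The function $G^m(x,\cdot)$ is the \emph{only bounded solution} of $\Delta^mg=\delta_x$.
Indeed, it is bounded because it lies in $L^2(\Vs)$. If $f$ is bounded and $\Delta^mf=0$,
then \eqref{eq:lap} gives $\sup|f|\le\lambda\sup|f|$, so $f=0$.

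\subsection{Local formula}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x$, and let $g(y)$ be the right-hand side of~\eqref{eq:main}. We have
$g(x)=k'K'/\pi$ whichever vertical loop is used, and $|g|\le k'K'/\pi$ by
Proposition~\ref{prop:exp}(a). It remains to check that $\Delta^mg=\delta_x$.

\emph{Case $y\ne x$.} For every neighbor $y'$ of $y$,
\[
 g(y')=\frac{k'}{4i\pi}\int_{\Cs_{x,y}}\expo_{(x,y')}(u)\ud u .
\]
This is clear if $y'=x$. Otherwise, let $z$ move along the edge from $y'$ to $y$. The loop
$\Cs_{x,z}$ moves continuously from $\Cs_{x,y'}$ to $\Cs_{x,y}$, and meets no pole of
$\expo_{(x,y')}$ by Proposition~\ref{prop:exp}(b). So the integral does not change. Since
$\expo_{(x,y')}=\expo_{(x,y)}\expo_{(y,y')}$, Lemma~\ref{lem:periods}(a) now gives
\[
 (\Delta^mg)(y)=\frac{k'}{4i\pi}\int_{\Cs_{x,y}}\expo_{(x,y)}(u)
 \sum_{y'\sim y}F_{yy'}(u)\ud u=0 .
\]

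\emph{Case $y=x$.} In the term of~\eqref{eq:lap} indexed by a neighbor $x'$, compute $g(x)$
on the loop $\Cs_{x,x'}$. By Lemma~\ref{lem:periods}(c),
\[
 (\Delta^mg)(x)=\sum_{x'\sim x}\frac{k'}{4i\pi}\int_{\Cs_{x,x'}}F_{xx'}(u)\ud u
 =\sum_{x'\sim x}\frac{\ov\theta_{xx'}}{\pi}=1 .\qedhere
\]
\end{proof}

\begin{rem}
Theorem 12 of~\cite{BdTR} also states the formula as
\[
 G^m(x,y)=\frac{k'}{4i\pi}\oint_{\gamma}H(u)\,\expo_{(x,y)}(u)\ud u,\qquad
 H(u)=-\frac{ikK'}{\pi}\,\Arm\Bigl(\frac{iu}2\Bigm|k'\Bigr).
\]
Here $\gamma$ is a positively oriented contractible contour that avoids $\Cs_{x,y}$ and
surrounds all poles of the integrand. (If the pole $2iK'$ of $H$ lies on $\Cs_{x,y}$, first
shift that loop slightly.) This form follows at once, as in~\cite{BdTR}.
By~\eqref{eq:per} for the modulus $k'$, the function $H$ is $4iK'$-periodic and
$H(u+4K)=H(u)+1$.\footnote{This jump, which is the one required in~\cite{BdTR}, fixes the
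prefactor of $H$. The arXiv text has $k'$ in place of $k$ in that prefactor.}
Cut $\TT$ along $\Cs_{x,y}$ and deform $\gamma$ to the boundary of the resulting cylinder.
The integral becomes that of $[H(u+4K)-H(u)]\,\expo_{(x,y)}(u)=\expo_{(x,y)}(u)$ over
$\Cs_{x,y}$.
\end{rem}

\subsection{Uniform exponential decay}

Nothing in this subsection is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We sharpen Proposition~\ref{prop:exp}(a), keeping the notation of its proof.
Differentiating~\eqref{eq:modulus} and using $\dn^2\ge k^2\cn^2$, we find for
$a\in[0,K]$
\[
 \ell'(a)=\sn a\cn a\dn a
 \Bigl(\frac1{\sn^2a+\sigma}+\frac{1+k^2\sigma}{\cn^2a+\sigma\dn^2a}\Bigr)
 \ge k^2\,\frac{\sn a\cn a}{\dn a}=k^2\sn(a)\sn(K-a).
\]
Now $\sn=\sin\circ\am$, where the amplitude $\am$ increases from $0$ to $\frac\pi2$ on
$[0,K]$ and is concave there, since $\am'=\dn$. Hence $\sn a\ge\sin\frac{\pi a}{2K}$, and
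$\ell'(a)\ge\frac{k^2}2\sin\frac{\pi a}K$. This means that $r\mapsto\psi(r)-cr$ is
non-decreasing for $c=\frac{k^2K}{2\pi}\ge\frac{k^2}4$. Lemma~\ref{lem:mono}, applied to
$L(p)-c\,w\cdot(p-x)$, yields $|\expo_{(x,y)}|\le e^{-c|x-y|}$ on $\Cs_{x,y}$. Thus $g(y)$
is bounded in modulus by the right-hand side of~\eqref{eq:decay}.

Neither this estimate nor the identity $\Delta^mg=\delta_x$ used the bound on the angles.
So, for any locally finite rhombic tiling of the plane, $g$ solves $\Delta^mg=\delta_x$ and
tends to $0$ at infinity. Let $\Vs_n\ni x$ be finite sets increasing to $\Vs$. Let $g_n$ be
the function that vanishes outside $\Vs_n$ and solves $\Delta^mg_n=\delta_x$ on $\Vs_n$.
The masses are positive by Lemma~\ref{lem:periods}(b), so the maximum principle gives
$|g-g_n|\le\sup_{\Vs\setminus\Vs_n}|g|$. This tends to $0$, and therefore $g=\lim g_n$.
\end{proof}

\appendix
\section{Identities for elliptic functions}\label{app}

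The elementary properties of $\sn,\cn,\dn,\jsc$ used above, including~\eqref{eq:shift},
are in~\cite[Chapter~2]{Law} and~\cite[Chapter~16]{AS}. So is Jacobi's imaginary
transformation,
\[
 \sn(iu|k)=i\jsc(u|k'),\qquad \dn(iu|k)=\dc(u|k').
\]

\paragraph{Formula~\eqref{eq:modulus}.}
With $D=1-k^2\sn^2a\sn^2z$, the addition theorem gives the product
formulas~\cite[Chapter~2]{Law}
\[
 \sn(a+z)\sn(a-z)=\frac{\sn^2a-\sn^2z}{D},\qquad
 \cn(a+z)\cn(a-z)=\frac{\cn^2a-\sn^2z\dn^2a}{D}.
\]
Divide the first by the second and take $z=ib$. This is~\eqref{eq:modulus}, with
$\sigma=-\sn^2(ib|k)=\jsc^2(b|k')$.

\paragraph{Formulas~\eqref{eq:add} and~\eqref{eq:per}.}
As noted in~\cite[Appendix~A]{BdTR}, these restate the standard properties of Jacobi's
epsilon function of modulus $k'$, namely $\mathcal E(u)=\int_0^u\dn^2(v|k')\ud v$. This
function is meromorphic and satisfies~\cite[Sections 3.4--3.6]{Law}
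\begin{gather*}
 \mathcal E(a-b)=\mathcal E(a)-\mathcal E(b)+k'^2\sn(a|k')\sn(b|k')\sn(a-b|k'),\\
 \mathcal E(u+2iK)=\mathcal E(u)+2i(K-E),\qquad \mathcal E(u+2K')=\mathcal E(u)+2E'.
\end{gather*}
By the imaginary transformation, $k'\Arm(u)=-i\mathcal E(iu)+\frac{E-K}Ku$, and the first
line becomes~\eqref{eq:add}. By the second line, $k'\Arm$ has period $2K$, and increases by
$\frac{2i}K(E'K+EK'-KK')$ under $u\mapsto u+2iK'$. This equals $\frac{i\pi}K$ by Legendre's
relation~\cite[3.8.29]{Law}. Finally, $\Arm$ and $\jsc$ have the same poles because
$\dc^2=1+k'^2\jsc^2$.

\begin{thebibliography}{BdTR17}
\small

\bibitem[AS64]{AS}
M.~Abramowitz and I.~A. Stegun.
\emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem[BCdT23]{BCdT}
C.~Boutillier, D.~Cimasoni and B.~de Tili\`ere.
Elliptic dimers on minimal graphs and genus 1 Harnack curves.
\emph{Comm. Math. Phys.} 400, 2023. arXiv:2007.14699.

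\bibitem[BdT11]{BdT}
C.~Boutillier and B.~de Tili\`ere.
The critical $Z$-invariant Ising model via dimers: locality property.
\emph{Comm. Math. Phys.} 301, 2011. arXiv:0902.1882.

\bibitem[BdTR17]{BdTR}
C.~Boutillier, B.~de Tili\`ere and K.~Raschel.
The $Z$-invariant massive Laplacian on isoradial graphs.
\emph{Invent. Math.} 208, 2017. arXiv:1504.00792.

\bibitem[BR22]{BR}
C.~Boutillier and K.~Raschel, with an appendix by A.~Bostan.
Martin boundary of killed random walks on isoradial graphs.
\emph{Potential Anal.} 57, 2022. arXiv:1912.10410.

\bibitem[CIM23]{CIM}
D.~Chelkak, K.~Izyurov and R.~Mahfouf.
Universality of spin correlations in the Ising model on isoradial graphs.
\emph{Ann. Probab.} 51, 2023. arXiv:2104.12858.

\bibitem[CS11]{CS}
D.~Chelkak and S.~Smirnov.
Discrete complex analysis on isoradial graphs.
\emph{Adv. Math.} 228, 2011. arXiv:0810.2188.

\bibitem[dB81]{dB}
N.~G. de Bruijn.
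Algebraic theory of Penrose's non-periodic tilings of the plane, I and II.
\emph{Indag. Math.} 43, 1981.

\bibitem[Ken02]{Ken}
R.~Kenyon.
The Laplacian and Dirac operators on critical planar graphs.
\emph{Invent. Math.} 150, 2002.

\bibitem[Law89]{Law}
D.~F. Lawden.
\emph{Elliptic Functions and Applications}. Springer, 1989.

\bibitem[Mer04]{Mer}
C.~Mercat.
Exponentials form a basis of discrete holomorphic functions on a compact.
\emph{Bull. Soc. Math. France} 132, 2004. arXiv:math-ph/0210016.

\bibitem[Rey24]{Rey}
L.~Rey.
The Doob transform and the tree behind the forest, with application to near-critical dimers.
arXiv:2401.13599, 2024.

\end{thebibliography}
\end{document}
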